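\documentclass[aps,letterpaper,twocolumn,prl]{revtex4}
\usepackage{amsmath,amsfonts,amsthm,braket}
\renewcommand{\v}[1]{\mathbf{#1}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\mc}{\mathcal}
\newcommand{\J}{\mathsf{J}}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title{Ramsey dynamics of dipolar quantum magnets is BQP-complete at any filling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ramsey spectroscopy of polar molecules in a partly filled lattice has been proposed as a route to quantum magnetism that classical calculations cannot follow. Here we prove a sharp form of this expectation for the dipolar XXZ model in three dimensions, and in two dimensions with a sufficiently tilted field. Given a set of $N$ lattice sites, each loaded with probability $f$, predicting the disorder averaged Ramsey signal is BQP-complete, that is, as hard as simulating an arbitrary quantum computer. This holds for \textit{every} filling, \textit{every} nontrivial pulse area, and \textit{every} anisotropy except the Ising and Heisenberg points, where the signal is known in closed form. It holds even if an error $N^{-\gamma}$ per site is allowed, for any fixed $\gamma>0$. No control acts between the two pulses: the program is stored in the positions of the sites.
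\end{abstract}

\maketitle

Polar molecules pinned in a lattice realize spin models with strong, tunable dipolar couplings~\cite{gorshkov}. Hazzard, Manmana, Foss-Feig, and Rey~\cite{hazzard} pointed out that two global microwave pulses suffice to study these models far from equilibrium, even when most sites are empty. They calculated the dynamics at short times, at the Ising point, near the Heisenberg point, and in one dimension, and they argued that the remaining cases lie beyond theory. Experiments have since observed this dynamics in lattices and tweezer arrays~\cite{yan,christakis,holland}. Approximate methods have also improved~\cite{mace,dtwa}, and are now used to map out spin squeezing in clean and diluted systems~\cite{block,kaplan,begg}. It is therefore natural to ask whether some efficient classical method predicts the Ramsey signal in general.

We show that none does, unless classical computers can efficiently simulate quantum computers, and that the two exactly solved anisotropies are the only exceptions. The proof has three ingredients. First, a small group of molecules, the register, can execute any quantum circuit under a suitable uniform field, although one does not know which of its sites are occupied. Second, a larger group, the antenna, produces that field by evolving freely. Finally, the circuit's output survives in the total spin of both groups, despite the register's back-action on the antenna.

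\textit{Background.---}We study the model of Ref.~\cite{hazzard},
\begin{equation}
H=\sum_{i<j}V(\v r_i-\v r_j)\,\v S_i\cdot\J\,\v S_j,\quad
V(\v r)=\frac{1-3\cos^2\Theta}{r^3}.
\label{eq:H}
\end{equation}
The sum runs over molecules, $\v S_i$ is a spin-1/2, $\J=\text{diag}(J_\perp,J_\perp,J_z)$, and $\Theta$ is the angle between $\v r$ and the electric field. The molecules sit on a Bravais lattice, and we assume that \textit{$V$ takes both signs on the space spanned by the lattice}. This is true of every three-dimensional lattice, for any field direction. It is true of a planar lattice when the field is tilted from the normal by more than $\arcsin(1/\sqrt3)\approx35.3^\circ$.

Three lines of earlier work are closest to ours. Time independent Hamiltonians can compute if the program is written into the initial state~\cite{vc,nagaj}, or if one may design the interaction graph or the individual couplings~\cite{cgw,terhal,cubitt,impurity}. In particular, Refs.~\cite{terhal,cubitt} use XXZ-type terms. These constructions rely on specially prepared states and spatially resolved readout. Global control is also universal~\cite{lloyd93,cesa,hu}, even with unknown vacancies and ensemble readout~\cite{vsc}, but there a long sequence of external pulses supplies the program. Finally, there is strong evidence that sampling all spins after a quench is hard~\cite{bermejo,park}. That evidence does not extend to mean values: it applies to Ising dynamics, whose magnetization is easy to calculate. To our knowledge, no hardness result has covered the Ramsey experiment, in which all spins start in the same state, all pairs interact by one fixed law, nothing is driven, and only the total spin is recorded.

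\textit{Dynamic protocol.---}Let $\Lambda$ be a set of $N$ lattice sites, each occupied independently with probability $f$. The first pulse prepares every molecule in $\cos(\theta/2)\ket{\downarrow}+\sin(\theta/2)\ket{\uparrow}$. After evolution under Eq.~\eqref{eq:H} for a time $t$, the second pulse reads out $S^x=\sum_iS^x_i$. The signal per site is
\begin{equation}
\mc S(\Lambda,t)=\overline{\ev{S^x(t)}}/N,
\end{equation}
where the bar averages over occupations.

We fix the lattice, the field direction, $J_z$, $J_\perp$, $\theta\in[0,\pi]$, $f\in(0,1]$, and $\gamma>0$, all specified by efficiently computable numbers. An instance of the \textit{Ramsey problem} consists of $\Lambda$, an integer $t$, and a rational threshold $\mc S_0$. Coordinates and $t$ are written in unary, so that distances and times are at most polynomial in the input length. Promised that $|\mc S-\mc S_0|\ge N^{-\gamma}$, one must find the sign of $\mc S-\mc S_0$. As usual, BQP denotes the promise problems that a quantum computer solves in polynomial time with error probability at most $1/3$.

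\begin{theorem}
If $J_\perp(J_z-J_\perp)\sin\theta\ne0$, the Ramsey problem is BQP-complete. Otherwise it is classically solvable in polynomial time.
\end{theorem}

\textit{Theoretical methods.---}Assume $J_\perp(J_z-J_\perp)\sin\theta\ne0$. We are given a quantum circuit whose output qubit has $z=\ev{Z_{\rm out}}$ with $|z|\ge1/3$, and we must encode the sign of $z$ in $\mc S$. Below, ``polynomial'' refers to the circuit size. The constants $C$ and those implicit in $O(\cdot)$ depend only on the fixed parameters. We drop overall phases.

We group the sites into \textit{cells} of two, and call a cell full if both are occupied. Let $\v F$ be the total spin of the molecules in a cell. Suppose the two sites couple to each other with strength $V_0$, and couple equally to every other site. Then $\v F^2$ is conserved, so a full cell remains a spin-1. For any occupation, the cell's internal Hamiltonian is a constant plus
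\begin{equation}
\omega(F^z)^2,\qquad \omega=(J_z-J_\perp)V_0/2.
\label{eq:cell}
\end{equation}
Since $J_z\neq J_\perp$, every real $\omega$ corresponds to some $V_0$.

Our device has $n$ register cells, labeled by $a$ or $c$, and $M$ antenna cells, labeled by $k$. Its ideal Hamiltonian is
\begin{align}
H_*&=H_R+\sum_{k=1}^M\omega_k(F_k^z)^2+\v B\cdot\v G,\label{eq:ideal}\\
H_R&=\Omega\sum_{a=1}^n a\,(F_a^z)^2+\sum_{a<c}\frac{\v F_a\cdot\J\,\v F_c}{|a-c|^3},\label{eq:HR}\\
\v G&=\sum_a\v F_a,\qquad \v B=\eta\,\J\sum_ks_k\v F_k,
\end{align}
with $s_k=\pm1$, $\Omega\ge1$, and $0<\eta\le1$. The last sum in Eq.~\eqref{eq:HR} has norm $O(n)$, and $\|H_R\|=O(\Omega n^2)$. We proceed in five steps: (1)~gates on the register, with $\v B$ replaced by a classical field $\v b(t)$, (2)~vacancies, (3)~synthesis of $\v b(t)$ by the antenna, (4)~back-action, and (5)~a geometry that reduces Eq.~\eqref{eq:H} to Eq.~\eqref{eq:ideal}.

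\textit{Register.---}Let the register start with all spins along $+x$ and evolve under $H_R+b_x(t)G^x$. Each full cell stores a qubit, with $Z_a=+1$ for $\ket{\rightarrow\rightarrow}$ and $Z_a=-1$ for $\ket{\leftarrow\leftarrow}$. On this qubit $F^x_a=Z_a$ and $(F_a^z)^2=(1+X_a)/2$. The code space $\mc C$ consists of these qubits, with every unpaired molecule in $\ket{\rightarrow}$. We set $X_a=Y_a=Z_a=0$ if cell $a$ is not full.

Three operations are available on $\mc C$:
\begin{align}
U_Z(\phi)&=e^{-i\phi\sum_aZ_a},\qquad U_X(\phi)=e^{-i\phi\sum_aaX_a},\nonumber\\
U_I(s)&=\exp\Big[-is\Big(\sum_{a<c}\frac{J_\perp Z_aZ_c}{|a-c|^3}+\sum_a\epsilon_aZ_a\Big)\Big].
\label{eq:prim}
\end{align}
Here $s\ge0$, the numbers $\epsilon_a$ depend on the occupations, and we may take $0\le\phi<2\pi$. A strong field $b_x=b_0$ lasting $\phi/b_0$ gives $U_Z$ with error $O(\Omega n^2/b_0)$. Waiting a time $2\phi/\Omega$ at zero field gives $U_X$ with error $O(n/\Omega)$.

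For $U_I$ we use a standard averaging estimate~\cite{haeberlen}. Let the eigenvalues of $L$ differ by integers, and let $W_{\rm sec}$ be the part of $W$ that is block diagonal in the eigenspaces of $L$. Then
\begin{multline}
\big\|e^{-is(wL+W)}-e^{-iswL}e^{-isW_{\rm sec}}\big\|\\
\le C\|W\|(1+s\|W\|)/w.
\label{eq:avg}
\end{multline}
Indeed, in the frame rotating with $wL$ the perturbation has period $2\pi/w$ and mean $W_{\rm sec}$. The two propagators therefore differ by $O(\|W\|^2/w^2)$ per period, and by $O(\|W\|/w)$ in a final incomplete period.

Now hold $b_x=b_0$ for a time $s$, and apply Eq.~\eqref{eq:avg} with $L=G^x$, $w=b_0$, and $W=H_R$. This replaces $(F^z_a)^2$ by $[\v F_a^2-(F_a^x)^2]/2$, and $\J$ by $\text{diag}(J_\perp,J',J')$ with $J'=(J_\perp+J_z)/2$. Apply it again to the resulting Hamiltonian, with $w=\Omega/2$ and $L=\sum_{a\text{ full}}a[1-(F_a^x)^2]$, whose kernel contains $\mc C$. A $J'$ term involving a full cell takes that cell from $F^x=\pm1$ to $F^x=0$, so it drops out on this kernel. A $J'$ term between two unpaired molecules annihilates $\ket{\rightarrow\rightarrow}$. Only the terms $J_\perp F^x_aF^x_c/|a-c|^3$ remain. They give $U_I(s)$ once $e^{-isb_0G^x}$ is undone by $U_Z$.

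For $s=O(n^3)$, each operation in Eq.~\eqref{eq:prim} thus has error at most
\begin{equation}
C\left(n^5/\Omega+\Omega^2n^7/b_0\right)
\label{eq:primerr}
\end{equation}
on $\mc C$, for every occupation. The ideal operations preserve $\mc C$, so the errors of a sequence add.

We address single cells by Fourier synthesis, as in ensemble control~\cite{pryor}. Put $Q=2n+1$ and $\phi_j=\pi j/Q$ for $0\le j<Q$. The sequence $U_X(-\phi_j)U_Z(\phi)U_X(\phi_j)$ equals $e^{-i\phi E_j}$, where
\begin{equation}
E_j=\sum_c\left[Z_c\cos(2c\phi_j)+Y_c\sin(2c\phi_j)\right].
\end{equation}
Discrete orthogonality gives
\begin{equation}
Z_a+iY_a=\frac2Q\sum_je^{2ia\phi_j}E_j.
\end{equation}
A Trotter product with $r$ steps therefore yields $e^{-i\beta Z_a}$ or $e^{-i\beta Y_a}$, for $|\beta|\le\pi$, with error $O(n^2/r)$. These generate all rotations of qubit $a$.

Two-qubit gates follow by refocusing~\cite{jones,leung}. Take a Sylvester-Hadamard matrix of order $q$, with $n<q\le2n$. Assign distinct nonconstant rows to the cells, except that cell $c$ receives plus or minus the row of cell $a$. For each column, apply $U_I(s)$ conjugated by $X$ on the cells whose entry is $-1$. The rows are orthogonal and sum to zero, so the product is $\exp(\mp iqsJ_\perp Z_aZ_c/|a-c|^3)$. Since $J_\perp\ne0$, any angle is reached with $s=O(n^3)$.

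We now have every one- and two-qubit Pauli rotation $e^{-i\beta P}$. The field that implements it is independent of the occupations, and the gate is the identity if $P$ involves a cell that is not full.

\textit{Vacancies.---}For a circuit on $m$ qubits, divide the register into $m$ blocks of $\ell$ cells, so that $n=m\ell$. The first full cell of a block, its \textit{leader}, serves as the logical qubit. We reach it without knowing its position by a commutator construction like Barrington's~\cite{barrington}. If cell $a$ is full, the product
\begin{equation}
\Pi=e^{-i\pi Z_cZ_a/2}\,e^{-i\pi Z_cY_a/2}\,e^{-i\pi X_a/2}
\end{equation}
is the identity when cell $c$ is full, and is $-iX_a$ otherwise. Permuting the Pauli operators of $a$ gives $Y_a$ or $Z_a$ in place of $X_a$.

Let $U(\beta)$ be a Pauli rotation involving cell $a$, possibly already conditioned on some occupations. Choose $\Pi$ so that its Pauli operator anticommutes with the generator of $U$. Then
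\begin{equation}
U(\beta/2)\,\Pi\,U(-\beta/2)\,\Pi=
\begin{cases}1&\text{if $c$ is full},\\U(\beta)&\text{otherwise}.\end{cases}
\end{equation}
By iterating, we condition a gate on no earlier cell of its one or two blocks being full. Each condition doubles the length and adds a constant, so this takes $O(4^\ell)$ rotations. We apply the conditioned gate to every cell of a block, or to every pair of cells from two blocks. Only the gate on the leaders acts.

We also give each non-output qubit of the circuit a fresh partner, counted in $m$. A final CNOT and flip set the partner to the opposite value of $Z$, so the logical $Z$'s sum to $Z_{\rm out}$. On $\mc C$, the operator $G^x$ equals half the number of molecules plus $\sum_{a\text{ full}}(Z_a-1)$, and only leaders contribute to this sum. Its final expectation is $z-m$ if every block has a leader, and lies in $[-2m,0]$ otherwise. Choose $\ell=O(\log m)$ so that $m(m+1)(1-f^2)^\ell\le0.01$. Then $4^\ell$ is polynomial.

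Next choose $r$, $\Omega$, and $b_0$ polynomially large, in that order. By Eq.~\eqref{eq:primerr} the accumulated state error can be made less than $0.002/n$. Finally, round off the steps of $b_x$ to obtain a piecewise polynomial, twice continuously differentiable function that vanishes near its endpoints. This changes the state by at most $n\int|\Delta b_x|\,dt$, which can be kept below $0.002/n$ with $b_x''$ polynomially bounded. Since $\|G^x\|\le n$, at the end of the sequence
\begin{equation}
\left|\overline{\ev{G^x}}-(fn-m+z)\right|\le0.02.
\label{eq:reg}
\end{equation}

The actual spins start at angle $\theta$. We turn them to $+x$ by preceding $b_x$ with a similarly smooth pulse $b_y(t)$ of one sign, with area $\theta-\pi/2$ and support in $(0,\tau)$. This adds a state error of at most $\tau\|H_R\|$. We fix the inverse polynomial time $\tau$ below. The complete field is $\v b=(b_x,b_y,0)$, and we call its duration $T$.

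\textit{Antenna.---}We store $\v b(t)$ in the distribution of the frequencies $\omega_k$, much as a waveform is stored in an inhomogeneously broadened optical line~\cite{mossberg}. In the eigenbasis of $F^z$, a full cell starts in
\begin{equation}
\sin^2\tfrac\theta2\ket{1}+\tfrac{1}{\sqrt2}\sin\theta\ket{0}+\cos^2\tfrac\theta2\ket{-1}.
\label{eq:pairstate}
\end{equation}
Its free evolution under Eq.~\eqref{eq:cell} is
\begin{equation}
F^+(t)=\sqrt2\left(e^{i\omega t}\ket{1}\!\bra{0}+e^{-i\omega t}\ket{0}\!\bra{-1}\right).
\label{eq:Fplus}
\end{equation}
An unpaired molecule is static, and $F^z$ is constant. Averaging over the cell's occupations gives
\begin{equation}
\overline{\ev{F^+(t)}}=f\sin\theta\left[1-f+f(\cos\omega t-i\cos\theta\sin\omega t)\right].
\label{eq:mean}
\end{equation}
We will arrange that $\sum_ks_k=0$, which cancels the static terms in the mean of $\v B$. That mean then equals $\v b$ if $\eta\sum_ks_ke^{i\omega_kt}$ equals
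\begin{equation}
h(t)=\frac{b_x(t)-ib_y(t)/\cos\theta}{J_\perp f^2\sin\theta}.
\end{equation}
At $\theta=\pi/2$ there is no $y$ pulse and the second term is omitted.

Extend $h$ to $[-T,T]$ by $h(-t)=h(t)^*$, and expand
\begin{equation}
h(t)=\sum_{j\in\mathbb Z}h_je^{i\nu_jt},\qquad \nu_j=(j+\tfrac12)\pi/T.
\end{equation}
The $h_j$ are real and sum to $h(0)=0$. Two integrations by parts give $|h_j|\le A/[\pi(j+\frac12)]^2$, where $A=1+T^2\max|h''|$ is polynomial.

Keep the terms with $|j|\le\sqrt{A/\eta}$, and replace each $h_j$ by $\eta p_j$, where $p_j$ is an integer within $1$ of $h_j/\eta$. Truncation and rounding each change the coefficients by $O(\sqrt{A\eta})$ in total absolute value. Adjusting $p_0$ to make $\sum_jp_j=0$ costs no more than this. The antenna consists of $|p_j|$ cells with $\omega_k=\nu_j$ and $s_k=\text{sgn}\,p_j$, for each $j$. Then $\sum_ks_k=0$, $M\eta\le CA$, and under free evolution
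\begin{equation}
\left|\overline{\ev{\v B(t)}}-\v b(t)\right|\le C\sqrt{A\eta},\qquad0\le t\le T.
\label{eq:bias}
\end{equation}

Let $\Psi(t)$ be the exact state under $H_*$. Let $\Phi(t)$ be the product state in which each antenna cell evolves freely and the register evolves under $H_R+\v b(t)\cdot\v G$. Duhamel's formula gives
\begin{equation}
\|\Psi(t)-\Phi(t)\|\le n\sum_\mu\int_0^t\|(B^\mu-b_\mu)\Phi\|\,dt'.
\end{equation}
Different antenna cells are independent both in $\Phi$ and in their occupations. The combined quantum and occupation variance of $B^\mu$ is therefore $O(M\eta^2)=O(A\eta)$. With Eq.~\eqref{eq:bias} and the Cauchy-Schwarz inequality, this gives
\begin{equation}
\overline{\|\Psi(t)-\Phi(t)\|}\le\delta\equiv CnT\sqrt{A\eta},\qquad t\le T.
\label{eq:delta}
\end{equation}

\textit{Back-action.---}The experiment measures the device's total spin, whose mean at time $T$ we call $\Sigma$. Equation~\eqref{eq:delta} determines the register's share to within $2n\delta$. It does not determine the antenna's share, because $M\delta$ is large. In fact the register can shift the antenna's spin by an amount comparable to its own, so we must calculate this shift.

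Define $\mc O(t)=\sum_kF^x_k(T-t)$ using the freely evolved operators. Exactly,
\begin{equation}
\frac{d}{dt}\bra{\Psi}\mc O(t)\ket{\Psi}=\bra{\Psi}i[\v B,\mc O(t)]\cdot\v G\ket{\Psi}.
\label{eq:exact}
\end{equation}
At $t=T$ the expectation on the left is the antenna's share. At $t=0$ its average is $Mf(1-f)\sin\theta$, by Eq.~\eqref{eq:mean} and $\cos\nu_jT=0$. Only operators on the same cell fail to commute, so each component of $[\v B,\mc O]$ has norm $O(M\eta)=O(A)$, \textit{uniformly in $M$}. Replacing $\Psi$ by $\Phi$ on the right of Eq.~\eqref{eq:exact} thus changes its averaged time integral by only $O(AnT\delta)$.

For a full cell, Eq.~\eqref{eq:Fplus} gives, with $s=T-t$,
\begin{multline}
[F^+(t),F^x(T)]=F^z\cos\omega s\\
-i\left(1-3\ket0\!\bra0+2\ket1\!\bra{-1}\right)\sin\omega s.
\end{multline}
In the state~\eqref{eq:pairstate}, $F^z$ has expectation $-\cos\theta$ and the operator in parentheses has expectation $\cos^2\theta$. Taking real and imaginary parts gives the first two of
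\begin{align}
i\ev{[F^x(t),F^x(T)]}&=-\cot\theta\,\ev{F^y(s)},\nonumber\\
i\ev{[F^y(t),F^x(T)]}&=-\cot\theta\,\ev{F^x(s)},\label{eq:resp}\\
i\ev{[F^z(t),F^x(T)]}&=-\ev{F^y(T)}.\nonumber
\end{align}
The third follows from conservation of $F^z$. All three also hold for a static spin-1/2 and for an empty cell. The antenna's response is therefore fixed by the waveform it emits.

In $\Phi$ the right side of Eq.~\eqref{eq:exact} factorizes between antenna and register, and so does its occupation average. Write $\mc G^\mu(t)=\overline{\bra\Phi G^\mu\ket\Phi}$. Equations~\eqref{eq:bias} and~\eqref{eq:resp}, with $b_y(T)=0$, give
\begin{align}
\Sigma={}&Mf(1-f)\sin\theta+\mc G^x(T)\nonumber\\
&-\cot\theta\int_0^T\!\left[b_y(T-t)\mc G^x(t)+b_x(T-t)\mc G^y(t)\right]dt\nonumber\\
&+O\!\left(A^{3/2}n^2(1+T)^2\sqrt\eta\right).
\label{eq:Sigma}
\end{align}

Both terms in the integral simplify for small $\tau$. During the $y$ pulse the register is within $\tau\|H_R\|$ of a state polarized in the $xz$ plane. Afterwards it is within the same distance of an eigenvector of $e^{i\pi G^x}$, since this operator commutes with $H_R+b_xG^x$. Both comparison states have $\ev{G^y}=0$, so $|\mc G^y|\le2n\tau\|H_R\|$ at all times.

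The factor $b_y(T-t)$ is supported on $T-\tau<t<T$. If $\tau\le T/2$, the field on this interval is along $x$, and so $|\mc G^x(t)-\mc G^x(T)|\le2n\tau\|H_R\|$ there. The integral in Eq.~\eqref{eq:Sigma} therefore equals
\begin{equation}
(\theta-\tfrac\pi2)\,\mc G^x(T)+O\Big(n\tau\|H_R\|\Big[1+\int|b_x|\,dt\Big]\Big).
\end{equation}
Back-action simply multiplies the register's signal by
\begin{equation}
g=1+(\pi/2-\theta)\cot\theta\ge1.
\end{equation}

Neither $\|H_R\|$ nor $\int|b_x|\,dt$ depends on $\tau$. We choose $\tau$, and then $\eta$, inverse polynomially small, so that each causes an error of at most $0.01$ in $\Sigma$. Then $M$ and all $|\omega_k|$ are polynomial. Combining with Eq.~\eqref{eq:reg},
\begin{equation}
\begin{gathered}
|\Sigma-\Sigma_0-gz|\le0.04\,g,\\
\Sigma_0=Mf(1-f)\sin\theta+g(fn-m).
\end{gathered}
\label{eq:signal}
\end{equation}

\textit{Geometry.---}We now realize $K$ independent copies of Eq.~\eqref{eq:ideal} with $N=2K(n+M)$ sites. Choose a plane, within the space spanned by the lattice, on which $V$ takes both signs. There $r^5V$ is an indefinite quadratic form, so it vanishes along two independent unit vectors $\v u$ and $\v v$, the magic-angle directions. After reversing $\v v$ if necessary,
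\begin{equation}
V(x\v u+y\v v)=\frac{\kappa\,xy}{|x\v u+y\v v|^5},\qquad\kappa>0.
\label{eq:magic}
\end{equation}
These directions need not be lattice directions.

Equation~\eqref{eq:magic} has two consequences. First, if $x>0$ and $|V_0|x^3$ is small, there is a vector $\v d(x,V_0)=x\v u+y\v v$ with $V(\v d)=V_0$ and with $|y|$ between constant multiples of $|V_0|x^4$. A pair can thus be made very small without changing its coupling. Second, there are constants $x_-<0<x_+$ and $V_1>0$ such that $V(x_\pm\v u+\v v)=\pm V_1$. We may assume $\eta\le V_1$, and we set $\rho=(V_1/\eta)^{1/3}$.

For small $\zeta>0$, put the first site of each cell at
\begin{equation}
\v r_a=a\,\v d(\zeta,1),\qquad \v r_k=\rho\,(x_{s_k}\v u+\v v)+k\zeta\v u.
\end{equation}
Displace its second site by $\v d(\zeta^2,V_0)$, where $V_0$ is fixed by Eq.~\eqref{eq:cell} and the frequency $a\Omega$ or $\omega_k$. Translate the $j$th copy of the device by $j\v u/\zeta$.

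Let $V_{\max}$ be the largest $|V_0|$, and let $\zeta(N+\rho+V_{\max})$ be smaller than a suitable constant. Couplings within cells are exact. The others are of four kinds.

(i) The first sites of register cells $a$ and $c$ couple with strength exactly $|a-c|^{-3}$. Their separation has $|x|\ge\zeta$ and $|y|\ge\zeta^4/C$. Passing to second sites changes $x$ by $O(\zeta^2)$ and $y$ by $O(V_{\max}\zeta^8)$, and so changes Eq.~\eqref{eq:magic} by $O(\zeta)$.

(ii) Sites in different antenna cells have $|x|\ge\zeta/2$ and $|y|=O(V_{\max}\zeta^8)$. Their coupling is $O(V_{\max}\zeta^4)$.

(iii) The separation of an antenna site from a register site is $\rho(x_{s_k}\v u+\v v)+O(N\zeta)$. Their coupling is $s_k\eta+O(N\zeta)$.

(iv) Sites in different copies have coupling $O(\zeta^3)$.

To reach the lattice, dilate the arrangement by a factor $\lambda\in[\zeta^{-9},2\zeta^{-9}]$ for which $t=\lambda^3T$ is an integer. Move each point to a lattice site a bounded distance away, and call the resulting set $\Lambda$. Before dilation all separations exceed $\zeta^2/2$, so $|\nabla V|=O(\zeta^{-8})$. In those units each point moves by $O(\zeta^9)$. The sites thus remain distinct, and each coupling changes by $O(\zeta)$. The same bound shows that it suffices to calculate positions to accuracy $\zeta^9$, which bisection does efficiently.

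For every occupation, $\lambda^3H$ now differs from the sum of the $K$ ideal Hamiltonians by $O(N^3\zeta)$ in norm, apart from the conserved constants dropped in Eq.~\eqref{eq:cell}. Hence
\begin{equation}
|N\mc S(\Lambda,t)-K\Sigma|\le CN^4T\zeta\le0.05
\label{eq:lattice}
\end{equation}
for an inverse polynomial $\zeta$. All coordinates and $t$ are polynomial whenever $K$ is.

\textit{Results: complete classification.---}We can now prove the theorem. Since $|z|\ge1/3$ and $g\ge1$, Eqs.~\eqref{eq:signal} and~\eqref{eq:lattice} show that $N\mc S-K\Sigma_0$ has the sign of $z$ and magnitude at least $0.24K$. Take
\begin{equation}
K=\left\lceil[10(n+M)]^{1/\gamma}\right\rceil,
\end{equation}
so that $N^{1-\gamma}\le0.2K$. Let $\mc S_0$ be a rational number within $0.01/N$ of $K\Sigma_0/N$. The instance $(\Lambda,t,\mc S_0)$ satisfies the promise and has the same answer as the circuit. It was constructed classically in polynomial time, so the Ramsey problem is BQP-hard.

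The problem also lies in BQP. One samples the occupations, simulates the bounded two-body Hamiltonian~\eqref{eq:H} with a product formula~\cite{lloyd96}, and measures $S^x/N$. Averaging $O(N^{2\gamma})$ runs gives the required accuracy.

In the remaining cases the signal is explicit. If $\sin\theta=0$ or $J_z=J_\perp$, the initial state is an eigenstate and $\mc S=(f/2)\sin\theta$. If $J_\perp=0$, the Ising solution~\cite{emch,radin,hazzard} reads
\begin{equation}
\mc S=\frac{f\sin\theta}{2N}\,\text{Re}\sum_{i\in\Lambda}\prod_{j\ne i}(1-f+fw_{ij}),
\end{equation}
where $w_{ij}=\cos\varphi_{ij}-i\cos\theta\sin\varphi_{ij}$ and $\varphi_{ij}=J_zV(\v r_i-\v r_j)t/2$. It takes $O(N^2)$ operations to evaluate. This completes the proof.

\textit{Consequences for emulating quantum magnetism.---}The third goal of Ref.~\cite{hazzard}, to reach dynamics inaccessible to theory, was supported there by the lack of a known solution and by the growth of correlations in one dimension. The theorem replaces this evidence with a standard assumption of complexity theory. Unless quantum computers are classically simulable, any polynomial time cluster expansion, phase space method, or tensor network method must mispredict the signal for some arrangements. Averaging over vacancies does not remove the difficulty at any fixed $f$. Neither does tuning to any fixed anisotropy near the Ising or Heisenberg point. This is consistent with the collective spin approximation of Ref.~\cite{hazzard}, which requires $|J_z-J_\perp|$ to lie below a gap that closes with system size.

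\textit{Experimental outlook.---}The theorem covers the XY point $J_z=0$ and the usual $\pi/2$ pulse. Beyond the original protocol, it requires only a choice of which sites may be loaded. For $\gamma<1/2$, the hard signal exceeds the projection noise $N^{-1/2}$ of uncorrelated spins. However, our arrangements are sparse and our polynomials have high degree, so the construction is not a practical design for a computer. We have also assumed the ideal Hamiltonian~\eqref{eq:H}, without decoherence or density-spin terms.

The hardness is a worst-case statement over $\Lambda$, and we make no claim about a uniformly loaded box. Some freedom in $\Lambda$ is needed for a result of this kind. Boxes and integer times of polynomial size form only polynomially many instances, so their BQP-hardness would give all of BQP polynomial size classical circuits. We leave open hardness at an $N$-independent error. We also leave open geometries where $V$ has one sign, which include chains and the plane with perpendicular field used for illustration in Ref.~\cite{hazzard}.

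\textit{Summary.---}For lattices on which the dipolar interaction changes sign, we have classified the Ramsey signal of the XXZ model at all fillings, pulse areas, and anisotropies. It is easy to predict at the Ising point, at the Heisenberg point, and for spins polarized along $z$. In every other case, predicting it is as hard as general quantum computation.

\end{document}
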